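\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\bG}{\mathbf G}\newcommand{\bX}{\mathbf X}
\newcommand{\bL}{\mathbf L}\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\fo}{\mathfrak o}\newcommand{\la}{\lambda}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Lie}{Lie}
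\DeclareMathOperator{\cone}{cone}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\colim}{colim}

\title{On localization and integral quantization\\ for symplectic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a compact connected Lie group $K$ act on a prequantized compact K\"ahler manifold $M$, with moment map $\mu$. The statement that quantization commutes with reduction is an equality of Riemann-Roch numbers, which Teleman refined to an isomorphism of complex vector spaces. If $M$ has a smooth projective model over $\ZZ$, or over any finitely generated subring of $\CC$, these vector spaces come from modules over that ring.

We prove that the modules themselves are isomorphic, torsion included, once an explicit finite set of primes has been inverted. This set depends only on the action of $K$ near $\mu^{-1}(0)$, and not on the model. It is empty if $K$ acts freely on $\mu^{-1}(0)$. The group may have any rank, and singular reductions are allowed if they are treated as stacks. For binary forms of any degree at least three, none of the primes can be omitted.
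\end{abstract}

\section{Introduction}

Let $M$ be a compact connected K\"ahler manifold, and $\cL$ a holomorphic Hermitian line bundle whose Chern form is the K\"ahler form. Let a compact connected Lie group $K$ act on $M$ and $\cL$, preserving these structures. The action determines a moment map $\mu:M\to\mathfrak k^*$ and a reduced space $M_\red=\mu^{-1}(0)/K$. The quantization conjecture of Guillemin and Sternberg \cite{GS} is the equality
\begin{equation}\label{eq:RR}
\sum_j(-1)^j\dim H^j(M,\cL)^K=\sum_j(-1)^j\dim H^j(M_\red,\cL_\red).
\end{equation}
Jeffrey and Kirwan \cite[Theorem 6.2]{JK} proved it when $K$ has rank one and $0$ is a regular value of $\mu$, under some conditions on the fixed points of a maximal torus.

Since $M$ is projective, these data can be defined over a finitely generated subring $A$ of $\CC$. By a \emph{model} over $A$ we mean a split reductive group scheme $\bG$, acting on a smooth projective $A$-scheme $\bX$ and on an ample line bundle $\bL$, whose complex points are $K^\CC$, $M$ and $\cL$. Let $\bX^{ss}$ be the semistable set and
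\[
\bX_\red=\Proj\bigoplus_{m\ge0}H^0(\bX,\bL^m)^{\bG}
\]
its quotient \cite{Se}. Let $\bL_\red$ be the sheaf of invariant sections of $\bL$ on $\bX_\red$. Taking invariants is not exact over $A$, so we use the equivariant cohomology $H^*_\bG(\bX,\bL)$. This is the coherent cohomology of the stack $[\bX/\bG]$, and is the abutment of a spectral sequence with terms $H^i(\bG,H^j(\bX,\bL))$. Its tensor product with $\CC$ is $H^*(M,\cL)^K$.

For $s\in K$ let $K_s$ be the identity component of the centralizer of $s$. Call a prime $p$ \emph{ordinary} if the following holds.
\begin{quote}
Whenever the order of $s\in K$ is a power of $p$, and a component $M'$ of the fixed point set $M^s$ meets $\mu^{-1}(0)$, some torus in $K$ (possibly trivial) with centralizer $K_s$ fixes $M'$ pointwise.
\end{quote}
Call $p$ \emph{exceptional} otherwise. The condition involves only a neighbourhood of $\mu^{-1}(0)$. If $0$ is a regular value, then $p$ is exceptional exactly when a noncentral element of $p$-power order fixes a point of $\mu^{-1}(0)$.

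There are only finitely many exceptional primes. To see this, put $s$ in a fixed maximal torus, and let $T'$ be the subgroup of that torus which acts trivially on $M'$ and centralizes $K_s$. Finitely many groups $T'$ arise. If $p\nmid|\pi_0(T')|$, the identity component of $T'$ contains $s$ and is a torus of the required kind.

Our main result is the following.

\medskip
\noindent{\bf Theorem \ref{main}:} {\em Let $(\bG,\bX,\bL)$ be a model over $A$, and suppose that the exceptional primes are invertible in $A$.

{\rm(a)} The restriction map $H^j_\bG(\bX,\bL)\to H^j_\bG(\bX^{ss},\bL)$ is an isomorphism for every $j$.

{\rm(b)} If $0$ is a regular value of $\mu$, it gives an isomorphism of $A$-modules
\[
H^j_\bG(\bX,\bL)\cong H^j(\bX_\red,\bL_\red).
\]
In particular, if $K$ acts freely on $\mu^{-1}(0)$, this isomorphism holds for every model, with no prime inverted.}

\medskip
Tensoring with $\CC$ and taking Euler characteristics gives (\ref{eq:RR}). The exceptional primes are the same for all positive powers of $\cL$. For binary forms of degree $d\ge3$ they are the primes $p\le d$, and the conclusion fails at each of them for some power of $\bL$ (Proposition \ref{sharp}).

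Much is known over $\CC$. The equality (\ref{eq:RR}) was proved for all compact groups and compact symplectic manifolds by Meinrenken \cite{Me} and by Tian and Zhang \cite{TZ}, and for singular reductions by Meinrenken and Sjamaar \cite{MS}. In the K\"ahler case, which is the only one considered here, Teleman \cite{Te} obtained a canonical isomorphism in each degree; see also Braverman \cite{Br}. Teleman shows that each unstable stratum has vanishing invariant local cohomology. The closest result to ours that we know is due to Halpern-Leistner \cite{HL}, who extended this argument to any noetherian base, provided that the strata are $\Theta$-strata. This requires the usual maps $G\times_P\Sigma\to X$ onto the strata to be immersions. That is a condition on the whole unstable locus of each fibre of the model, and in characteristic $p$ these maps may be inseparable \cite{He}.

Inseparability occurs even if $K$ acts freely on $\mu^{-1}(0)$. Let $GL_2$ act by left multiplication on $\PP(\ZZ\oplus\mathrm{Mat}_2)$, and linearize $\cO(3)$ so that $x_0\det$ is invariant. Take the product with the space $\PP^p$ of binary forms of degree $p$, giving the second factor a small weight. The action on the semistable set $GL_2\times\PP^p$ is free. Modulo $p$, however, the whole Lie algebra fixes the point $([1:0],[x^p])$, whose optimal parabolic subgroup is a Borel subgroup.

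We therefore measure the instability of a point together with a subgroup scheme of its stabilizer, and localize with respect to such pairs. Several ingredients are borrowed. The geometry of pairs adapts the theory of Kempf \cite{Ke}, Hesselink \cite{He} and Kirwan \cite{Ki}; compare \cite{BMRT}. The localization uses tensor idempotents in the form given by Balmer and Favi \cite{BF}. The final count of weights in Section 4 is Teleman's. The use of Koszul complexes in Section 5 is modelled on \v Spenko and Van den Bergh \cite{SV}, and the perturbation in Section 7 on the shift desingularization of \cite{MS,Te}.

The paper is arranged as follows. Section 2 describes the categories we use, and Section 3 treats instability of pairs. In Section 4 we prove a localization formula over any algebraically closed field, and in Section 5 we give a criterion for it to compute the cohomology of the semistable set. Section 6 shows that the stabilizers in characteristic $p$ are controlled by those in $M$. In Section 7 we deduce the main theorem and discuss its sharpness.

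\section{Preliminaries}

In Sections 2 to 5, $k$ is an algebraically closed field of any characteristic, and $\Omega$ denotes a variable algebraically closed extension. Subgroups and stabilizers are always subgroup schemes, and functors are derived.

We consider stacks $\cY=[Y/H]$ over $k$ or $\Omega$, with $Y$ smooth and quasi-projective and $H$ affine of finite type. Perfect complexes on $\cY$ are the same as bounded complexes with coherent cohomology. Let $D(\cY)$ be the ind-completion of the stable $\infty$-category of perfect complexes, and put $H^j(\cY,F)=\Hom(\cO,F[j])$. For perfect $F$ this is $H^j_H(Y,F)$. We use $D(\cY)$ in place of the usual derived category because $H^j(\cY,-)$ then commutes with all filtered colimits.

A pullback $g^*$ has a right adjoint $g_*$, which satisfies the projection formula. For a closed immersion or a bundle of flag varieties, $g_*$ is the extension of the usual functor on perfect complexes. For a bundle of flag varieties of dimension $d$, it commutes with base change, and $g^*$ has the left adjoint $g_\sharp=g_*(-\otimes\omega_g[d])$. We have $g_\sharp(F^\vee)=(g_*F)^\vee$ for perfect $F$.

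For each perfect complex $\cA$ there is a unique triangle
\[
e_\cA\longrightarrow\cO\longrightarrow f_\cA
\]
such that $e_\cA$ lies in the localizing tensor ideal generated by $\cA$ and $f_\cA\otimes\cA=0$ \cite{BF}. It commutes with pullback, and
\begin{equation}\label{eq:idem}
F\otimes\cA=0\iff F\otimes e_\cA=0\iff F\xrightarrow{\ \sim\ }F\otimes f_\cA .
\end{equation}
In particular $f_\cA\otimes f_\cA=f_\cA$. So if the natural map $F\to F\otimes f_\cA$ is zero, then $F\otimes f_\cA=0$. The composite $\cO\to\cA\otimes\cA^\vee\to\cO$ is multiplication by the rank of $\cA$. Hence, for connected $\cY$,
\begin{equation}\label{eq:rank}
F\ne0\ \text{ and }\ F\otimes\cA=0\quad\Longrightarrow\quad\operatorname{rank}\cA=0\text{ in }k.
\end{equation}

Let $Z\subset Y$ be closed and invariant, with ideal $I$ and open complement $j$. For $\cA=\cO_Z$ the triangle is the local cohomology triangle $\Gamma_Z\to\cO\to j_*\cO$, where $\Gamma_Z=\colim(\cO/I^n)^\vee$. We have $g^*\Gamma_Z=\Gamma_{g^{-1}Z}$, since a perfect complex supported on $g^{-1}Z$ is an iterated extension of $g^*\cO_Z$-modules. If $\iota:Z\to Y$ is smooth of codimension $c$, with normal bundle $N$, the successive cones in the colimit are
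\begin{equation}\label{eq:loc}
\iota_*\bigl(\det N\otimes(\Sym^lN^*)^*\bigr)[-c],\qquad l\ge0.
\end{equation}

A \emph{pair} on $\cY$ consists of a point $y\in Y(\Omega)$ and a subgroup $H'$ of its stabilizer $H_y$. We say that $F$ \emph{vanishes at} $(y,H')$ if its pullback to $D(BH')$ is zero.

\begin{lemma}\label{points}
Let $H$ be smooth. If $F\in D(\cY)$ vanishes at $(y,H_y)$ for all $\Omega$ and all $y\in Y(\Omega)$, then $F=0$.
\end{lemma}

\begin{proof}
Otherwise choose a minimal closed invariant set $Z$ with $F\otimes\Gamma_Z\ne0$. The reduced stack $[Z/H]$ has a nonempty smooth open substack $\cZ$ which is a gerbe over an integral affine scheme $\Spec R$ \cite[Tag 06RC]{St}. By minimality, $F|_\cZ\otimes\cone(r)=0$ for each nonzero $r\in R$. So for perfect $E$ the module $\Hom(E,F|_\cZ)$ is a vector space over the fraction field of $R$.

Let $\Omega$ be an algebraic closure of that field. Over $\Omega$ the gerbe becomes $BH_y$ for some $y$. Flat base change holds for perfect complexes, and therefore for their colimits, so $\Hom(E,F|_\cZ)\otimes_R\Omega=0$. Thus $F|_\cZ=0$. By (\ref{eq:loc}) and the projection formula, $F\otimes\Gamma_Z$ vanishes outside the closed set $Z'=Z\setminus\cZ$. It therefore equals $F\otimes\Gamma_{Z'}$, which is zero by minimality.
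\end{proof}

\section{Review of instability}

Let $G$ be a connected reductive group over $k$, with maximal torus $T$ and Borel subgroup $B\supset T$. The roots of $B$ are positive. Fix a rational Weyl-invariant inner product on cocharacters, and use it also for characters. Let $X$ be a smooth connected projective $G$-variety with an ample equivariant line bundle $L$. Embed $X$ in $\PP(V)$ by a power $L^a$, and put $\cX=[X/G]$.

For $x\in X(\Omega)$ and a cocharacter $\la$, let $w(x,\la)$ be the least weight of $\la$ occurring in a vector $\tilde x$ spanning the line $x$. If $\la$ fixes $x$, its weight on $L_x$ is $-w(x,\la)/a$. Let $G_\la$ be the centralizer of $\la$, and $P(\la)$ the parabolic subgroup on whose Lie algebra $\la$ has nonnegative weights. We recall from \cite{Ke} that $x$ is unstable if and only if some $w(x,\la)$ is positive, and that $w(x,\la)$ does not change when $\la$ is conjugated by $P(\la)$. For a pair $(x,H)$ on $\cX$ put
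\[
\kappa(x,H)=\sup\{\,w(x,\la)/\|\la\| : \la\ne0,\ H\subset P(\la)\,\}.
\]
The pair is \emph{unstable} if $\kappa(x,H)>0$, and \emph{semistable} otherwise. By Kempf's theorem, $(x,H)$ is unstable if $x$ is unstable and $H$ is reduced.

For a cocharacter $\la$ of $T$, let $\sigma(\la)$ be the closed cone of real cocharacters $\la'$ of $T$ with $P(\la')\supset P(\la)$. On this cone $w(x,\cdot)$ is the minimum of a subset of the weights of $V$. If it takes a positive value, then $w(x,\cdot)/\|\cdot\|$ is maximal on a single rational ray, namely the ray through the shortest vector with $w\ge1$. There are finitely many cones and finitely many subsets. So there is a finite set $\Lambda$ of primitive dominant cocharacters such that, for every unstable pair, the supremum $\kappa$ is attained at a conjugate of an element of $\Lambda$.

List as $(\la_1,n_1),\dots,(\la_r,n_r)$ all $(\la,n)$ such that $\la\in\Lambda$ and $n$ is a positive integer not exceeding the largest weight of $\la$ on $V$. Order them so that $c_i=n_i/\|\la_i\|$ is nonincreasing. Put $P_i=P(\la_i)$ and $X_i=\{x:w(x,\la_i)\ge n_i\}$. This is a closed $P_i$-invariant set, to which we give the reduced structure. A pair \emph{has type $i$} if some conjugate $(x,H)$ of it satisfies $x\in X_i$ and $H\subset P_i$. A pair may have several types. Every unstable pair has a type $i$ with $c_i=\kappa$.

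\begin{lemma}\label{convex}
Let $j\le i$, and let $(x,H)$ be a pair with $x\in X_i\cap gX_j$ and $H\subset P_i\cap gP_jg^{-1}$. Then $\kappa(x,H)>c_i$, unless $j=i$ and $g\in P_i$. In particular a pair of type $i$ has a type less than $i$ if and only if $\kappa>c_i$.
\end{lemma}

\begin{proof}
The two parabolic subgroups share a maximal torus. Conjugate $\la_i$ and $g\la_jg^{-1}$ into it, each within its own parabolic subgroup, and call the results $\la$ and $\la'$. Then $H\subset P(\la+\la')$ and $w(x,\la+\la')\ge c_i(\|\la\|+\|\la'\|)$. So if $\kappa(x,H)\le c_i$, then $c_j=c_i$ and $\la,\la'$ are positively proportional. Being primitive they are equal, which gives $j=i$ and $g\in P_i$.
\end{proof}

Fix $i$ and write $\la=\la_i$, $P=P_i$. Let $C^+$ be the open subset of $X_i$ where $w(x,\la)=n_i$, and let $C$ be the fixed point set of $\la$ in $C^+$. By \cite{BB}, $C$ and $C^+$ are smooth, and $x\mapsto\lim_{t\to0}\la(t)x$ makes $C^+$ a bundle of affine spaces over $C$. Along $C$ the weights of $\la$ are positive on the fibres and negative on the normal bundle $N$ of $C^+$ in $X$. Together with the projection $P\to G_\la$ this defines a morphism
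\[
\gr:[C^+/P]\longrightarrow[C/G_\la].
\]

\begin{lemma}\label{limit}
Let $(x,H)$ be a pair on $[C^+/P]$, with image $(z,\bar H)$ under $\gr$. Then $\kappa(x,H)>c_i$ if and only if $\kappa(z,\bar H)>c_i$.
\end{lemma}

\begin{proof}
Suppose $H\subset P(\la')$ and $w(x,\la')>c_i\|\la'\|$. We may take $\la'$ in a maximal torus of $P\cap P(\la')$. Conjugating $x$, $H$ and $\la'$ by the unipotent radical of $P$ does not change $(z,\bar H)$, so we may assume that $\la'$ commutes with $\la$. Then $\bar H\subset P(\la')$ and $w(z,\la')\ge w(x,\la')$.

Conversely, suppose $\kappa(z,\bar H)>c_i$. The argument just given, applied to $(z,\bar H)$ itself, yields $\la'$ commuting with $\la$ such that $\bar H\subset P(\la')$ and $w(z,\la')>c_i\|\la'\|$. For large $n$ the group $P(n\la+\la')$ is the inverse image in $P$ of $P(\la')\cap G_\la$, so it contains $H$. Also $w(x,n\la+\la')=nn_i+w(z,\la')>c_i\|n\la+\la'\|$.
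\end{proof}

Finally, let $\la$ be any cocharacter of $T$ fixing a point $z$. Call $(z,\la)$ \emph{critical} if $w(z,\la)>0$ and $\la$ maximizes $w(z,\cdot)/\|\cdot\|$ on $\sigma(\la)$. There is a constant $c>0$ such that $w(z,\la)\ge c\|\la\|$ in every critical case. Following the terminology of \cite{Te}, we call an equivariant vector bundle $E$ \emph{adapted} if the weights of $\la$ on $E_z$ are $\le0$ for all critical $(z,\la)$, and \emph{strictly adapted} if they are $<0$. Thus $\cO$ is adapted and $L$ is strictly adapted.

\section{The localization formula}

Let $q_i:[X/P_i]\to\cX$ be the projection, and put
\[
\cA_i=q_{i*}\cO_{X_i},\qquad f_i=f_{\cA_1}\otimes\dots\otimes f_{\cA_i},\qquad f=f_r,
\]
with $f_0=\cO$. Each $\cA_i$ is a perfect complex and an algebra, and is supported on the unstable set. This section is devoted to the following result.

\begin{theorem}\label{localization}
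Suppose that $E$ is strictly adapted, or that $E$ is adapted and $X^{ss}\ne\emptyset$. Then $H^*_G(X,E)\to H^*(\cX,f\otimes E)$ is an isomorphism.
\end{theorem}

\begin{lemma}\label{vanish}
{\rm(a)} The object $f_i$ vanishes at every pair having a type $\le i$. In particular $f$ vanishes at every unstable pair.

{\rm(b)} Let $g:\cY\to\cX$ be induced by an equivariant morphism, with $\cY$ as in Lemma \ref{points}. If $F\in D(\cY)$ vanishes at every pair whose image has type $j$, then $F\otimes g^*\cA_j=0$.
\end{lemma}

\begin{proof}
(a) A pair of type $j\le i$ lifts to $[X_j/P_j]$. The lift splits the unit $\cO\to\cA_j$ at that pair, and $f_i\otimes\cA_j=0$.

(b) By base change, $F\otimes g^*\cA_j$ is the direct image from $\cY\times_\cX[X/P_j]$ of the tensor product of the pullbacks of $F$ and $\cO_{X_j}$. At each point one of these factors vanishes, so Lemma \ref{points} applies.
\end{proof}

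Fix $i$, and use the notation $\la,P,C,C^+,N$ of Section 3. Write $q=q_i$, $\Gamma=\Gamma_{X_i}\in D([X/P])$ and $f'=f_{i-1}$. Let $f'_C$ be the pullback of $f'$ to $[C/G_\la]$. Every object on this last stack is the direct sum of its weight components under $\la$.

\begin{lemma}\label{weightzero}
The pullback of $f'$ to $[C^+/P]$ is isomorphic to $\gr^*f'_C$, and $f'_C$ has weight zero.
\end{lemma}

\begin{proof}
The two objects are the pullbacks of $f'$ under two morphisms $g_1,g_2:[C^+/P]\to\cX$. By Lemmas \ref{convex} and \ref{limit}, the image of a pair under $g_1$ has a type less than $i$ if and only if its image under $g_2$ does. Lemma \ref{vanish} and (\ref{eq:idem}) now give $g_1^*f'\cong g_1^*f'\otimes g_2^*f'\cong g_2^*f'$.

Let $e$ be the fibre of $\cO\to f'_C$. A component of $f'_C$ of nonzero weight is a summand of both $f'_C$ and $e[1]$. Since $e\otimes f'_C=0$, its tensor products with $e$ and with $f'_C$ vanish, so it is zero.
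\end{proof}

Put $\mathbb D_l=(\Sym^l(\Lie G/\Lie P)^*)^*$. The weights of $\la$ on $\mathbb D_l$ are at most $-l$.

\begin{lemma}\label{diagonal}
Let $F\in D([X/P])$ vanish outside $X_i$. There is a morphism $\widetilde F\to q^*q_\sharp F$ which becomes an isomorphism after tensoring with $\Gamma\otimes q^*f'$. Here $\widetilde F$ is a sequential colimit, starting at zero, with successive cones $F\otimes\mathbb D_l$ for $l\ge0$.
\end{lemma}

\begin{proof}
Identify $[X/P]\times_\cX[X/P]$ with $[(X\times G/P)/P]$. Its projections $\pi_1,\pi_2$ send $(x,gP)$ to $x$ and $g^{-1}x$, and $q^*q_\sharp F=\pi_{1\sharp}\pi_2^*F$. Let $\Delta=X\times\{P\}$, and put $\widetilde F=\pi_{1\sharp}(\Gamma_\Delta\otimes\pi_2^*F)$. Its description as a colimit follows from (\ref{eq:loc}), since the determinant and the shift there cancel those in $\pi_{1\sharp}$.

Tensor the cone of $\Gamma_\Delta\otimes\pi_2^*F\to\pi_2^*F$ with $\pi_1^*(\Gamma\otimes q^*f')$. The result vanishes at $(x,gP)$ unless $g\notin P$ and $x\in X_i\cap gX_i$. At the remaining points the stabilizer lies in $P\cap gPg^{-1}$, so $f'$ vanishes by Lemmas \ref{convex} and \ref{vanish}. Now apply Lemma \ref{points} and the projection formula.
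\end{proof}

Let $C'$ be a component of $C$. Let $-\nu_1,-\nu_2,\dots$ be the weights of $\la$ on $N|_{C'}$, and $-\eta_1,-\eta_2,\dots$ its weights on $\Lie G/\Lie P$. Put $\nu=\sum\nu_j$ and $\eta=\sum\eta_j$. For a separable stratum the second space embeds in the first, so that $\nu\ge\eta$. The next lemma obtains this inequality without an embedding.

\begin{lemma}\label{inequality}
If $f'_C$ is nonzero on $C'$, then $\nu\ge\eta$. If also $X^{ss}\neq\emptyset$, then $\nu>\eta$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{diagonal} to $F=\cO_{X_i}^\vee$, so that $q_\sharp F=\cA_i^\vee$, and pull back to $[C'/G_\la]$. There $F$ has cohomology $\bigwedge^jN$ in degree $j$. So $\widetilde F$ has no positive weights, and its component of weight $-n$ is perfect, with rank the coefficient of $t^n$ in
\[
h(t)=\frac{\prod_j(1-t^{\nu_j})}{\prod_j(1-t^{\eta_j})}.
\]
As $f'_C$ has weight zero, it annihilates the cone of each weight component of $\widetilde F\to\cA_i^\vee$. By (\ref{eq:rank}), corresponding components have the same rank in $k$.

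Only finitely many weights occur in $\cA_i^\vee$. Hence the image $\bar h$ of $h$ in $k[[t]]$ is a polynomial, with $\bar h(0)=1$ and $\bar h(1)=\operatorname{rank}\cA_i$. Its degree is $\nu-\eta$, which is therefore nonnegative. If $X^{ss}\ne\emptyset$, then $\cA_i$ has rank zero on the connected variety $X$, so $\bar h$ is not constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{localization}]
We show that $H^*(\cX,f'\otimes E)\to H^*(\cX,f_i\otimes E)$ is an isomorphism for each $i$. Put $Q=q_\sharp\Gamma$. Let $J$ be the cone of the natural map $Q\to\cO$, and put $J_\infty=\colim J^{\otimes n}$.

Lemmas \ref{points} and \ref{vanish} give $q^*f_i\otimes\Gamma=0$. So $f_i\otimes Q=0$, and $f_i\cong f_i\otimes J_\infty$. Next, the dual $\cA_i^\vee\to\cO$ of the unit factors through $Q$. The induced map $\cA_i\otimes\cA_i^\vee\to\cA_i$ has a section, adjoint to the multiplication of $\cA_i$. So $\cA_i\to\cA_i\otimes J$ is zero, and $\cA_i\otimes J_\infty=0$. By (\ref{eq:idem}),
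\[
f'\otimes J_\infty\cong f_i\otimes J_\infty\cong f_i .
\]
It is therefore enough to show that $f'\otimes Q^{\otimes(n+1)}\otimes E$ has no cohomology for $n\ge0$.

By the projection formula and Lemma \ref{diagonal}, with $F=\Gamma$, it suffices to treat the objects
\[
q^*f'\otimes\Gamma\otimes\omega_q\otimes\mathbb D_{l_1}\otimes\dots\otimes\mathbb D_{l_n}\otimes E
\]
on $[X/P]$. At points of $X_i\setminus C^+$ we have $\kappa>c_i$, so $q^*f'\otimes\Gamma_{X_i\setminus C^+}=0$. We may therefore remove this closed set without changing the cohomology. By (\ref{eq:loc}) and Lemma \ref{weightzero} we are left with the groups $H^*([C^+/P],\gr^*f'_C\otimes E')$, where
\[
E'=E\otimes\omega_q\otimes\det N\otimes(\Sym^lN^*)^*\otimes\mathbb D_{l_1}\otimes\dots\otimes\mathbb D_{l_n}.
\]

We need only work over a component $C'$ on which $f'_C\ne0$. By Lemmas \ref{points} and \ref{vanish}, $[C'/G_\la]$ then carries a pair $(z,H)$ with $\kappa\le c_i$. Since $H\subset P$, it follows that $(z,\la)$ is critical. The weight of $\omega_q\otimes\det N$ is $\eta-\nu$. So the hypothesis on $E$ and Lemma \ref{inequality} show that all weights of $E'$ along $C'$ are negative.

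Since $\gr_*\cO$ has nonpositive weights, with $\cO_C$ in weight zero, the direct image of $E'$ on $C'$ has negative weights too. So for any equivariant coherent sheaf $F$ of weight zero on $C'$, the $P$-modules $H^j(C^+,\gr^*F\otimes E')$ have negative weights. The coordinate ring of the unipotent radical of $P$ has nonpositive weights, so the cohomology of this radical with coefficients in these modules again has negative weights. Its $G_\la$-cohomology vanishes, because $\la$ is central in $G_\la$. Thus $H^*_P(C^+,\gr^*F\otimes E')=0$. As $f'_C$ is a filtered colimit of perfect complexes of weight zero, the theorem follows.
\end{proof}

\section{Identification with the semistable set}

Let $j$ be the inclusion of $X^{ss}$, and $Z$ its complement. We want to know when $f=j_*\cO$. This can fail. For example, let $SL_2$ act on $\PP^1$ through the Frobenius morphism, and take $L=\cO(2)$. Then $X^{ss}$ is empty. But the Euler characteristic of $H^*_G(X,L)$ is the constant term of $(1-t^2)(t^{2p}+1+t^{-2p})$, which is $1$.

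We use the theorem of Touz\'e and van der Kallen \cite[Theorems 1.1 and 1.5]{TK}: if $G$ acts on a finitely generated commutative $k$-algebra $R$, and compatibly on a finite $R$-module $N$, then $H^*(G,R)$ is finitely generated and $H^*(G,N)$ is a finite module over it. Put
\[
R=\bigoplus_{m\ge0}H^0(X,L^m),\qquad \cH=H^{\rm even}(G,R).
\]
The part of $\cH$ with $m=0$ is $H^{\rm even}(G,k)=k$. Choose bihomogeneous generators of $\cH$ with $m>0$. Denote by $u_1,u_2,\dots$ those of cohomological degree zero, and by $v_1,v_2,\dots$ the others. Each defines a morphism $\cO\to L^m[2d]$ on $\cX$. Put
\[
\cK_u=\bigotimes_i\cone(u_i),\qquad \cK_v=\bigotimes_i\cone(v_i),\qquad \cK=\cK_u\otimes\cK_v .
\]

\begin{prop}\label{koszul}
We have $\cK\otimes f=0$.
\end{prop}

\begin{proof}
Put $F=\cK\otimes f$. We first find $\epsilon>0$ such that, for all large $m$,
\begin{equation}\label{eq:sector}
H^*(\cX,F\otimes N\otimes L^m)=0
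\end{equation}
for every finite-dimensional $G$-module $N$ whose weights have norm at most $\epsilon m$.

Let $\nabla(\chi)$ be the dual Weyl module of highest weight $\chi$. The algebra $R'=\bigoplus_\chi\nabla(\chi)$ is finitely generated \cite{J}, and hence so is $\cH'=H^{\rm even}(G,R\otimes R')$. The complex $\cK$ is an iterated extension of shifts of nonnegative powers of $L$. So for large $m_0$,
\[
\bigoplus_{m\ge m_0,\ \chi}H^*_G(X,\cK\otimes\nabla(\chi)\otimes L^m)
\]
is a finite $\cH'$-module. It is annihilated by the squares of the $u_i$ and $v_i$. It therefore has a finite filtration by shifts of graded domains $\cH'/\mathfrak q$ which vanish in the degrees $(m,\chi)=(m,0)$ with $m>0$. The degrees $(m,\chi)$ occurring in such a domain form a finitely generated monoid. The closed cone on this monoid does not contain $(1,0)$, and so misses a neighbourhood of it. Hence the module vanishes when $m$ is large and $\|\chi\|\le\epsilon m$, for some $\epsilon>0$.

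By induction on highest weights, the same vanishing holds with $N$ in place of $\nabla(\chi)$. If $\epsilon<c/a$, then $N\otimes L^{m'}$ is strictly adapted for all $m'\ge m$. Theorem \ref{localization} now gives (\ref{eq:sector}).

Let $\rho$ be half the sum of the positive roots. Define the \emph{size} of the simple module of highest weight $\chi$ to be $\|\chi+\rho\|^2$. For $m\in\ZZ$, call $(b,m)$ \emph{good} if (\ref{eq:sector}) holds for all $N$ whose composition factors have size at most $b$. Let $b_0$ bound the squared norms of the weights of $\bigwedge^*V$. We claim that $(b,m)$ is good if $(b+b_0,m')$ is good for all $m'>m$.

It is enough to take for $N$ a Weyl module whose highest weight $\chi$ satisfies $\|\chi+\rho\|^2\le b$. Up to a shift this is the derived induction $\Ind_B^G(\chi+2\rho)$. Let $\la$ be a cocharacter which is a positive multiple of $\chi+\rho$, and let $V'$ be the quotient of $V$ by its positive $\la$-weight spaces. It is a $B$-module. The tautological section of $V'\otimes L^a$ gives a Koszul complex
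\[
\cO\to V'\otimes L^a\to{\textstyle\bigwedge^2}V'\otimes L^{2a}\to\cdots
\]
on $[X/B]$, supported where $w(x,\la)>0$. Since $B\subset P(\la)$, its tensor product with $f$ is zero, by Lemmas \ref{points} and \ref{vanish}.

Twist this complex by $\chi+2\rho$ and push it forward to $\cX$. We see that it suffices to prove (\ref{eq:sector}) for $m'>m$ and the cohomology modules of $\Ind_B^G(\chi+2\rho+\beta)$, where $\beta$ is a weight of $\bigwedge^*V'$. By the strong linkage principle \cite[II.6.13]{J}, the highest weight $\chi'$ of a composition factor satisfies $\chi'+\rho\le\gamma$, where $\gamma$ is the dominant conjugate of $\chi+\rho+\beta$. Since $\langle\beta,\chi+\rho\rangle\le0$, its size is at most $\|\chi+\rho+\beta\|^2\le b+b_0$. This proves the claim.

By iteration, $(b,m)$ is good if $(b+nb_0,m')$ is good for all $m'\ge m+n$. For large $n$ this follows from the first part of the proof, because $\sqrt{b+nb_0}\le\epsilon(m+n)$. In particular $H^*(\cX,F\otimes L^m)=0$ for every $m\in\ZZ$. Hence $\Hom(\cK,\cK\otimes f)=0$, and $\cK\otimes f=0$.
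\end{proof}

\begin{theorem}\label{field}
Suppose that $X^{ss}\ne\emptyset$ and that each $v_i$ is nilpotent in $\bigoplus_mH^*_G(X^{ss},L^m)$. Then $H^*_G(X,E)\to H^*_G(X^{ss},E)$ is an isomorphism for every adapted $E$.
\end{theorem}

\begin{proof}
Write $f_v=f_{\cK_v}$. The $u_i$ vanish on $Z$, so at each point of $Z$ the complex $\cK_u$ has a shift of $\cO$ as a summand. Proposition \ref{koszul} and Lemma \ref{points} give $\Gamma_Z\otimes f\otimes\cK_v=0$.

On $X^{ss}$, an object annihilated by $\cone(v_i)$ is zero, because $v_i$ acts on it both invertibly and nilpotently. So $j^*f_v=0$. Also $f\otimes j_*\cO=j_*\cO$, since the $\cA_i$ are supported on $Z$. The natural map
\[
f\longrightarrow j_*\cO\oplus(f\otimes f_v)
\]
thus becomes an isomorphism after tensoring with $\Gamma_Z$ or with $j_*\cO$. So it is an isomorphism.

Theorem \ref{localization} with $E=\cO$ gives $H^0(\cX,f)=k$. As $H^0(\cX,j_*\cO)\ne0$, it follows that $H^0(\cX,f\otimes f_v)=0$. The unit $\cO\to f\otimes f_v$ is then zero, so $f\otimes f_v=0$. Hence $f=j_*\cO$, and Theorem \ref{localization} finishes the proof.
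\end{proof}

We shall also use the following consequence of a theorem of Alper, Hall and Rydh \cite[Theorem 9.3]{AHR}, valid over $k$ and over $A$. If the closed points of the semistable quotient stack have linearly reductive stabilizers, then the invariant direct image to the projective quotient is exact. Equivariant cohomology on the semistable set is then the cohomology of this direct image.

\begin{corollary}\label{tame}
Suppose that $X^{ss}\ne\emptyset$ and that its closed orbits have linearly reductive stabilizers. Then $H^j_G(X,E)=0$ for every adapted $E$ and every $j>\dim X$.
\end{corollary}

\begin{proof}
Equivariant cohomology on $X^{ss}$ vanishes in degrees above $\dim X$. So the $v_i$ are nilpotent there, and Theorem \ref{field} applies.
\end{proof}

\section{Stabilizers in characteristic $p$}

We return to a model $(\bG,\bX,\bL)$ over $A$. Let $(G,X,L)$ be its fibre over an algebraically closed field $k$ of characteristic $p>0$. Then $X$ is connected, and $X^{ss}$ is the fibre of $\bX^{ss}$ \cite{Se}. After enlarging any given $\Omega\supset k$, we can lift $A\to\Omega$ to an injection of $A$ into a complete discrete valuation ring $\fo$ with residue field $\Omega$.

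Semistability of pairs is open, in the following sense. Let $x$ be a point of $\bX$ over a discrete valuation ring, and $H$ a flat closed subgroup fixing it. If the special pair is semistable, then so is the generic pair. Indeed, after a finite extension a destabilizing parabolic subgroup for the generic pair extends over the valuation ring, because flag varieties are proper. The extension contains $H$ by flatness, and the condition $w\ge1$ is closed.

Consider the following condition on the complex fibre.
\begin{quote}
$(*_p)$\quad Every element of $\bG(\CC)$ of $p$-power order which fixes a semistable point of $M$ is central.
\end{quote}

\begin{lemma}\label{lift}
Assume $(*_p)$. If $(x,D)$ is a semistable pair on $[X/G]$ with $D\cong\bmu_{p^n}$, then $D$ is central.
\end{lemma}

\begin{proof}
The scheme of homomorphisms from $\bmu_{p^n}$ to $\bG$ is smooth \cite[XI 4.2]{SGA}, so $D$ lifts to a subgroup $\widetilde D\cong\bmu_{p^n}$ over $\fo$. The fixed scheme of a diagonalizable group in a smooth scheme is smooth \cite[A.8.10]{CGP}, so $x$ lifts to an $\fo$-point fixed by $\widetilde D$. The generic pair is semistable by openness. Its group is reduced, so its point is semistable by Kempf's theorem.

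Condition $(*_p)$ does not depend on the choice of algebraically closed field containing $A$. So the generic fibre of $\widetilde D$ is central, and by flatness so is $D$.
\end{proof}

Unipotent stabilizers need not lift to characteristic zero. The next proof shows that they force the existence, elsewhere in $X$, of a pair which does lift.

\begin{theorem}\label{goodred}
Assume $(*_p)$. Then every closed orbit in $X^{ss}$ has a linearly reductive stabilizer.
\end{theorem}

\begin{proof}
Let $x$ have closed orbit in $X^{ss}$, so that $G\tilde x$ is closed in $V$. The reduced identity component $S$ of $G_x$ is reductive \cite{Ri}. By Lemma \ref{lift} all its tori are central in $G$. So $S$ is a central torus, and it fixes $\tilde x$.

Suppose that $G_x$ is not linearly reductive. Then it contains $\ZZ/p$ or $\boldsymbol\alpha_p$ \cite[IV, \S3, 3.6--3.7]{DG}. Embed $G$ in some $GL(V_0)$. In the first case let $g$ be a generator and put $(\xi,\theta)=(g-1,1)$. In the second let $\xi$ span $\Lie\boldsymbol\alpha_p$ and put $\theta=0$. In both cases $\xi\ne0$ and $\xi^p=0$, and a cocharacter of $G$ contracts $\xi$ to $0$.

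Let $(a_1,a_2)\in\Gm^2$ act on the three factors of $V\times\End V_0\times\mathbb A^1$ by $a_1$, $a_2$ and $a_2^{-1}$. Let $Y$ be the closure of the $G\times\Gm^2$-orbit of $(\tilde x,\xi,\theta)$. Then $k[Y]^G$ is a finitely generated domain with a bigrading $(m,l)$, in which the coordinates on the three factors have degrees $(1,0)$, $(0,1)$ and $(0,-1)$. Since $\xi$ can be contracted to $0$, there is no nonzero invariant with $m=0$ and $l>0$.

On the other hand, the orbit map $G/S\to V$ is finite. So the $G$-orbit of $(\tilde x,\xi)$ is closed, and an invariant polynomial separates it from $V\times\{0\}$. Hence there is a nonzero invariant with $l>0$.

Among homogeneous generators with $m>0$, choose $\varphi$ for which $\tau=l/m$ is maximal. Then $\tau>0$, and every degree that occurs satisfies $l\le\tau m$. The elements with $l<\tau m$ span an ideal containing no power of $\varphi$. Choose a point of $\Spec k[Y]^G$ at which this ideal vanishes and $\varphi$ does not. Let $y'=(\tilde x',\xi',\theta')$ lie in the closed $G$-orbit above it. Then $\theta'=0$, $\tilde x'\ne0$ and $\xi'\ne0$.

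The point of $\Spec k[Y]^G$ is fixed by the one-dimensional subtorus of $\Gm^2$ which fixes $\varphi$. So this subtorus preserves $Gy'$, and the stabilizer of $y'$ in its product with $G$ maps onto it. It follows that some cocharacter $\la$ of $G$ scales both $\tilde x'$ and $\xi'$ with nonzero weights. In particular $x'$ is unstable. We may take $\la$ to be an embedding.

We have $\xi'^p=0$ and $\xi'\in\Lie G_{x'}$. When $\theta=0$ these are closed conditions satisfied on the orbit. When $\theta=1$, approach $y'$ by a formal arc $(\tilde x_t,\xi_t,\theta_t)$ whose generic point is in the orbit. Then $1+\theta_t\xi_t$ lies in $G$ and fixes $x_t$, and the leading term of this relation gives the assertion. Thus $\xi'$ generates a subgroup $\boldsymbol\alpha_p$ of $G_{x'}$, normalized by $\la$. The pair $(x',\boldsymbol\alpha_p)$ is semistable. For a destabilizing cocharacter would take $y'$ to a limit with first coordinate zero, and $\varphi$ vanishes there.

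Write the weight of $\la$ on $\xi'$ as $p^eb$ with $p\nmid b$. In the subgroup $\boldsymbol\alpha_p\rtimes\Gm$ of $G_{x'}$, with coordinates $(y,z)$, define subgroups $D_t$ by
\[
z^{p^{e+1}}=1,\qquad z^{p^eb}-1=ty .
\]
With $u=z^b-1$, the coordinate ring of this family is $k[t,y,u]/(y^p,u^{p^e}-ty)$, which is free over $k[t]$. The group $D_0$ contains $\boldsymbol\alpha_p$, and $D_t\cong\bmu_{p^{e+1}}$ for $t\ne0$. By openness, $(x',D_t)$ is semistable for generic $t$, so $D_t$ is central by Lemma \ref{lift}. But a central subgroup lies in every parabolic subgroup, and $x'$ is unstable. This is a contradiction.
\end{proof}

\section{The integral quantization theorem}

We first express the definition of an ordinary prime in algebraic terms. Let $p$ be ordinary, and let $s\in\bG(\CC)$ have $p$-power order and fix a semistable point $x$. We claim that
\begin{equation}\label{eq:torus}
\text{some torus $S\subset\bG(\CC)$ fixes $x$ and has centralizer $Z(s)^0$,}
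\end{equation}
where $Z(s)^0$ is the identity component of the centralizer of $s$. After conjugation we may assume that $s\in K$. The downward gradient flow of $\|\mu\|^2$ preserves the component of $M^s$ through $x$, and the trajectory of a semistable point accumulates on $\mu^{-1}(0)$ \cite{Ki,Sj}. So this component meets $\mu^{-1}(0)$, and (\ref{eq:torus}) follows.

If $0$ is a regular value, all semistable points have finite stabilizers, so (\ref{eq:torus}) implies $(*_p)$. In general we obtain $(*_p)$ after a perturbation.

\begin{lemma}\label{shift}
Suppose that $M$ has semistable points. For some $n$, the scheme $\bX'=\bX\times(\bG/\mathbf B)^n$ has an ample equivariant line bundle $\bL'$ such that:

{\rm(i)} the complex fibre of $\bX'$ has semistable points;

{\rm(ii)} on every geometric fibre, the pullback of $\bL$ is adapted with respect to $\bL'$;

{\rm(iii)} $(\bX',\bL')$ satisfies $(*_p)$ for every prime $p$ which is ordinary for $M$.
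\end{lemma}

\begin{proof}
Choose regular elements $\xi_1,\dots,\xi_{n-1}$ of $[\mathfrak k,\mathfrak k]$ whose centralizers in $[\mathfrak k,\mathfrak k]$ have zero intersection. Addition from the product of their adjoint orbits to $[\mathfrak k,\mathfrak k]$ is a submersion at this point. So there is a nonempty open cone of $n$-tuples $(\chi_i)$ of regular dominant elements in the span of the roots for which $0\in\sum K\chi_i$. A tuple in this cone with entries in the root lattice defines an ample bundle $\bL_1$ on $(\bG/\mathbf B)^n$ with semistable complex points. Put $\bL'=\bL^N\boxtimes\bL_1$, with $N$ large. A product of semistable points is semistable, which gives (i).

For (ii), normalize the functions $w$ so that $w'=Nw+w_1$. The function $w_1$ is Lipschitz in $\la$, with a uniform constant $b$. Suppose that $(z,\la)$ is critical for $\bL'$ and that $w(z,\la)<0$. Let $\la_0$ be the point nearest to $\la$ in the polyhedral cone $\{\la'\in\sigma(\la):w(z,\la')\ge0\}$. Then $\|\la_0\|\le\|\la\|$. Also $-w(z,\la)\ge\delta\|\la-\la_0\|$, where $\delta>0$ depends only on the inequalities defining the cone. Only finitely many such systems of inequalities occur over all the fibres, so $\delta$ may be chosen uniformly. If $N>b/\delta$, then
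\[
w'(z,\la_0)\ge w_1(z,\la)-b\|\la-\la_0\|>w'(z,\la)>0,
\]
which contradicts criticality.

For (iii) we work over $\CC$. Only finitely many tori occur as identity components of $T$-stabilizers on $\bX'(\CC)$. Choose the $\chi_i$ so that no sum of Weyl conjugates of $\chi_1,\dots,\chi_n$ vanishes on a noncentral torus in this list. For large $N$ such a torus acts nontrivially on $\bL'$ at each of its fixed points. So a torus which fixes a semistable point is central. For large $N$, moreover, semistable points of $\bX'$ project to semistable points of $\bX$.

Now let $s$ have $p$-power order and fix a semistable point $(x,B_1,\dots,B_n)$. Take $S$ as in (\ref{eq:torus}). Each Borel subgroup $B_i$ has a maximal torus containing $s$. This torus lies in $Z(s)^0$, so it centralizes $S$ and hence contains $S$. Thus $S$ fixes the whole point, and is central. So $Z(s)^0=\bG(\CC)$, and $s$ is central.
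\end{proof}

\begin{theorem}\label{main}
Let $(\bG,\bX,\bL)$ be a model over $A$, and suppose that the exceptional primes are invertible in $A$.

{\rm(a)} The map $H^j_\bG(\bX,\bL)\to H^j_\bG(\bX^{ss},\bL)$ is an isomorphism for every $j$.

{\rm(b)} If $0$ is a regular value of $\mu$, then $H^j_\bG(\bX,\bL)\cong H^j(\bX_\red,\bL_\red)$ for every $j$.
\end{theorem}

\begin{proof}
We first prove (a) for each geometric fibre $(G,X,L)$. In characteristic zero it is Teleman's theorem \cite[(2.11)]{Te}. So let the characteristic be $p$, which is an ordinary prime.

Suppose that $M$ has semistable points, and take $\bX'$ as in Lemma \ref{shift}. The projective quotients of $\bX$ and $\bX'$ are proper and dominant over $A$, so $X$ and $X'$ both have semistable points. Theorem \ref{goodred} and Corollary \ref{tame} apply to $X'$. Since $H^*(G/B,\cO)=k$, they give
\[
H^j_G(X,L^m)=H^j_G(X',L^m)=0\qquad\text{for all $j>\dim X'$ and $m\ge0$.}
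\]
The classes $v_i$ of $X$ are therefore nilpotent. Theorem \ref{field}, applied to $X$, gives the result for this fibre.

Suppose instead that $M$ has no semistable points, so that $\bX^{ss}$ is empty. In characteristic zero the open unstable stratum gives a dominant $\la$, and a closed $P(\la)$-invariant subvariety $\Sigma$ on which $w(\cdot,\la)>0$, such that $G\times_{P(\la)}\Sigma\to X$ is birational \cite[\S13]{Ki}. Enlarge $k$ and choose $\fo$ as in Section 6, with $\Sigma$ defined over its fraction field. Let $\overline\Sigma$ be the flat closure of $\Sigma$, and let $q$ be the projection from the quotient by $P(\la)$ to the quotient by $G$.

The complex $q_*\cO_{\overline\Sigma}$ is perfect of rank one. Hence so is its restriction $q_*\cO_{\overline\Sigma_k}$ to $X$. By Lemmas \ref{points} and \ref{vanish} this restriction is annihilated by $f$. So $f=0$ by (\ref{eq:rank}), and Theorem \ref{localization} gives $H^*_G(X,L)=0$, as required.

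We now pass from the fibres to $A$. Use the \v Cech complexes of compatible smooth affine covers of the two stacks. They represent the cone of the restriction map by a complex $C$ of flat $A$-modules whose formation commutes with base change. We have shown that $C$ becomes exact over every residue field of $A$.

If $C$ is not exact, choose an ideal $I$ maximal among those for which $C/IC$ is not exact. Filtering $A/I$ by quotients by primes shows that $I$ is prime. By maximality every nonzero element of $A/I$ acts invertibly on the cohomology of $C/IC$. This cohomology is therefore unchanged on passing to the fraction field of $A/I$, where it vanishes. This contradiction proves (a).

For (b), condition $(*_p)$ holds for $\bX$ itself at every ordinary prime. By Theorem \ref{goodred}, and by Matsushima's theorem in characteristic zero, the closed points of $[\bX^{ss}/\bG]$ have linearly reductive stabilizers. The result of \cite{AHR} quoted in Section 5 gives $H^j_\bG(\bX^{ss},\bL)=H^j(\bX_\red,\bL_\red)$.
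\end{proof}

The hypothesis on primes is sharp in the following classical case. It includes regular reductions ($d$ odd) and singular ones ($d$ even).

\begin{prop}\label{sharp}
Let $SL_2$ act on the projective space $\bX$ of binary forms of degree $d\ge3$ over $\ZZ[1/N]$. The exceptional primes are those with $p\le d$. The conclusion of Theorem \ref{main}(a) holds for all the bundles $\cO(m)$, $m\ge1$, if and only if each of these primes divides $N$.
\end{prop}

\begin{proof}
If $p>d$, a nontrivial diagonal element of $p$-power order is regular and fixes only the monomials. These are fixed by the diagonal torus, so $p$ is ordinary. It remains to show that the conclusion fails if $p\le d$ and $p\nmid N$. By Theorem \ref{main} this will also show that such a prime is exceptional.

If the conclusion holds, it holds modulo $p$. So on the fibre over $k=\overline{\mathbb F}_p$, each $H^*_G(X^{ss},L^m)=H^*(G,R_m)$ with $m\ge1$ vanishes in large degrees \cite[II.4.10]{J}. Choose invariant sections of the same positive degree with no common zero on $X^{ss}$. Their Koszul complex gives a left resolution of $L^m$ on $X^{ss}$ by sums of smaller powers of $L$. By induction the bound on the degrees is independent of $m$. So the $v_i$ are nilpotent on $X^{ss}$.

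Write $d=np+b$ with $0\le b<p$, and choose distinct $\gamma_i\in k$. The form
\[
y^b\prod_{i=1}^n(x^p-xy^{p-1}-\gamma_iy^p)
\]
is stable, since its roots have multiplicity less than $d/2$. It is fixed by the group $\Pi\cong\ZZ/p$ generated by $x\mapsto x+y$. Its orbit makes $k[G/\Pi]$ a finite $R$-module, so $H^*(\Pi,k)=H^*(G,k[G/\Pi])$ is a finite $\cH$-module. The $v_i$ act nilpotently on it, so it vanishes in large degrees. This is false for $\ZZ/p$.
\end{proof}

\noindent{\bf Remark:} At a singular level we have identified $H^*_\bG(\bX,\bL)$ with the cohomology of the reduced stack. We do not know whether the hypothesis of Theorem \ref{main} always allows this stack to be replaced by the scheme $\bX_\red$, as it does at a regular level.

\begin{thebibliography}{99}\small
\bibitem{AHR} J. Alper, J. Hall, D. Rydh, The \'etale local structure of algebraic stacks, arXiv:1912.06162.
\bibitem{BF} P. Balmer, G. Favi, Generalized tensor idempotents and the telescope conjecture, \emph{Proc. London Math. Soc.} {\bf102} (2011).
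\bibitem{BMRT} M. Bate, B. Martin, G. R\"ohrle, R. Tange, Closed orbits and uniform $S$-instability in geometric invariant theory, \emph{Trans. Amer. Math. Soc.} {\bf365} (2013).
\bibitem{BB} A. Bia\l ynicki-Birula, Some theorems on actions of algebraic groups, \emph{Ann. of Math.} {\bf98} (1973).
\bibitem{Br} M. Braverman, Cohomology of the Mumford quotient, arXiv:math/9809146.
\bibitem{CGP} B. Conrad, O. Gabber, G. Prasad, \emph{Pseudo-reductive Groups}, 2nd ed., Cambridge, 2015.
\bibitem{DG} M. Demazure, P. Gabriel, \emph{Groupes alg\'ebriques I}, Masson, 1970.
\bibitem{SGA} M. Demazure, A. Grothendieck, \emph{Sch\'emas en groupes} (SGA 3), Springer, 1970.
\bibitem{GS} V. Guillemin, S. Sternberg, Geometric quantization and multiplicities of group representations, \emph{Invent. Math.} {\bf67} (1982).
\bibitem{HL} D. Halpern-Leistner, Derived $\Theta$-stratifications and the $D$-equivalence conjecture, arXiv:2010.01127.
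\bibitem{He} W. Hesselink, Desingularizations of varieties of nullforms, \emph{Invent. Math.} {\bf55} (1979).
\bibitem{J} J.C. Jantzen, \emph{Representations of Algebraic Groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem{JK} L.C. Jeffrey, F.C. Kirwan, On localization and Riemann-Roch numbers for symplectic quotients, \emph{Quart. J. Math.} {\bf47} (1996).
\bibitem{Ke} G. Kempf, Instability in invariant theory, \emph{Ann. of Math.} {\bf108} (1978).
\bibitem{Ki} F.C. Kirwan, \emph{Cohomology of Quotients in Symplectic and Algebraic Geometry}, Princeton, 1984.
\bibitem{Me} E. Meinrenken, Symplectic surgery and the Spin$^c$-Dirac operator, \emph{Adv. Math.} {\bf134} (1998).
\bibitem{MS} E. Meinrenken, R. Sjamaar, Singular reduction and quantization, \emph{Topology} {\bf38} (1999).
\bibitem{Ri} R.W. Richardson, Affine coset spaces of reductive algebraic groups, \emph{Bull. London Math. Soc.} {\bf9} (1977).
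\bibitem{Se} C.S. Seshadri, Geometric reductivity over arbitrary base, \emph{Adv. Math.} {\bf26} (1977).
\bibitem{Sj} R. Sjamaar, Holomorphic slices, symplectic reduction and multiplicities of representations, \emph{Ann. of Math.} {\bf141} (1995).
\bibitem{SV} \v S. \v Spenko, M. Van den Bergh, Non-commutative resolutions of quotient singularities for reductive groups, \emph{Invent. Math.} {\bf210} (2017).
\bibitem{St} \emph{The Stacks Project}, stacks.math.columbia.edu.
\bibitem{Te} C. Teleman, The quantization conjecture revisited, \emph{Ann. of Math.} {\bf152} (2000).
\bibitem{TZ} Y. Tian, W. Zhang, An analytic proof of the geometric quantization conjecture of Guillemin-Sternberg, \emph{Invent. Math.} {\bf132} (1998).
\bibitem{TK} A. Touz\'e, W. van der Kallen, Bifunctor cohomology and cohomological finite generation for reductive groups, \emph{Duke Math. J.} {\bf151} (2010).
\end{thebibliography}

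\end{document}
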